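\documentclass[11pt,fleqn]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[left=3cm, right=3cm, bottom=2.5cm, top=3cm]{geometry}

\title{Uniform boundedness in $\ell_\infty$-sums and measurable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\con}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\AAA}{\mathcal A}
\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\er}{\mathbb R}
\newcommand{\sm}{\setminus}
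\newcommand{\sub}{\subseteq}
\newcommand{\rs}{\restriction}
\newcommand{\seqn}[1]{\langle#1\colon n\in\omega\rangle}
\newcommand{\seqk}[1]{\langle#1\colon k\in\omega\rangle}
\newcommand{\seqs}[1]{\langle#1\colon s\in S\rangle}
\newcommand{\lsum}[1]{\big(\bigoplus_{s\in S}#1\big)_\infty}

\begin{document}

\begin{abstract}
Drewnowski, Florencio, and Pa\'ul proved that the space $\ell_\infty(S,X)$ of bounded functions from a set $S$ into a barrelled normed space $X$ is barrelled, provided that $S$ or $X$ has non-measurable cardinality. We settle the question whether this restriction can be removed: $\ell_\infty(S,X)$ is barrelled for every barrelled normed space $X$ if and only if $S$ is not Ulam measurable. In fact, if $\kappa$ is the first measurable cardinal, then every normed space of size less than $\kappa$ is $1$-complemented in $\ell_\infty(\kappa,X)$ for some ultrabornological normed space $X$. No restriction on $S$ is needed if the completion of $X$ is an Asplund space.

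The same construction shows that the theorem of Leung and R\"abiger on complemented copies of $c_0$ in $\ell_\infty$-sums fails for every index set of real-valued measurable cardinality. It also shows that products of Boolean algebras preserve the Nikodym property exactly below the first measurable cardinal, and the Grothendieck property exactly below the first real-valued measurable cardinal.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real normed space. A sequence $\seqn{\varphi_n}$ in the dual space $X^*$ is \textit{pointwise bounded} if $\sup_n|\varphi_n(x)|<\infty$ for every $x\in X$. When $X$ is complete, the Banach--Steinhaus theorem says that such a sequence is bounded in norm. Many incomplete spaces share this property, for example the simple functions over a $\sigma$-algebra, by the theorem of Nikodym, and the Pettis integrable functions, see \cite{DFP92}. This leads to the following classical notion (see \cite{PCB} for the general theory).

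\begin{definition}
A normed space $X$ is \textit{barrelled} if every pointwise bounded sequence in $X^*$ is bounded in norm.
\end{definition}

A basic question about spaces of $X$-valued functions is whether they inherit barrelledness from $X$. For $c_0(S,X)$ the answer is positive for every set $S$, see Mendoza \cite{Men} for countable $S$ and Ferrando and L\"udkovsky \cite{FL} for the general case. For the space $\ell_\infty(S,X)$ of all bounded functions from $S$ into $X$, with the supremum norm, the known answer involves the size of $S$.

\begin{definition}
An \textit{Ulam measure} on a set $S$ is a $\sigma$-additive probability measure which is defined on all subsets of $S$ and vanishes on singletons. We call $S$ \textit{Ulam real-measurable} if it carries an Ulam measure, and \textit{Ulam measurable} if it carries a $\{0,1\}$-valued one.
\end{definition}

Drewnowski, Florencio, and Pa\'ul \cite{DFP} proved in 1994 that if $X$ is a barrelled normed space and at least one of the sets $S$ and $X$ is not Ulam measurable, then $\ell_\infty(S,X)$ is barrelled (see also the survey \cite{Dre} for their methods). To the best of our knowledge, it has remained open whether the conclusion holds without the assumption on cardinalities. We answer this question in the negative, for every index set not covered by their theorem. Ultrabornological spaces, defined in Section 2, form a subclass of the barrelled ones.

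\begin{restatable*}{theorem}{thmbarrelled}\label{thm_barrelled}
For every set $S$ the following are equivalent:
\begin{enumerate}[(1)]
\item $S$ is not Ulam measurable;
\item $\ell_\infty(S,X)$ is barrelled for every barrelled normed space $X$;
\item $\ell_\infty(S,X)$ is barrelled for every ultrabornological normed space $X$.
\end{enumerate}
\end{restatable*}

The implication $(1)\Rightarrow(2)$ is the result of \cite{DFP}. The converse comes from the next theorem, in which the size of $X$ is the smallest that their result allows.

\begin{restatable*}{theorem}{thmuniversal}\label{thm_universal}
Let $\kappa$ be the least Ulam measurable cardinal and let $E\neq\{0\}$ be a normed space with $|E|<\kappa$. There is an ultrabornological normed space $X$ with $|X|=\kappa$ such that $\ell_\infty(\kappa,X)$ contains a $1$-complemented isometric copy of $E$.
\end{restatable*}

In the positive direction, we show that the assumption on cardinalities can be replaced by a geometric one. It is satisfied, for example, by all inner product spaces and all subspaces of $c_0(\Gamma)$. On the other hand, there is a counterexample which is dense in $\ell_1(\kappa)$ (Corollary \ref{cor_l1}).

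\begin{restatable*}{theorem}{thmasplund}\label{thm_asplund}
If $X$ is a barrelled normed space whose completion is an Asplund space, then $\ell_\infty(S,X)$ is barrelled for every set $S$.
\end{restatable*}

\medskip

A similar restriction occurs in Banach space theory. Leung and R\"abiger \cite{LR} proved in 1990 that if $S$ is not Ulam real-measurable and none of the Banach spaces $X_s$, $s\in S$, contains a complemented copy of $c_0$, then neither does their $\ell_\infty$-sum. They applied this to \textit{Grothendieck spaces}, that is, Banach spaces in whose duals every weak* convergent sequence converges weakly. Avil\'es et al.\ \cite{ACCGM} obtained a counterpart for ultraproducts over countably incomplete ultrafilters on arbitrary sets. We prove that for $\ell_\infty$-sums the assumption of Leung and R\"abiger is necessary, even when all the summands are equal to one $C(K)$-space.

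\begin{restatable*}{theorem}{thmczero}\label{thm_c0}
For every set $S$ the following are equivalent:
\begin{enumerate}[(1)]
\item $S$ is not Ulam real-measurable;
\item if none of the Banach spaces $X_s$, $s\in S$, contains a complemented copy of $c_0$, then neither does $\lsum{X_s}$;
\item $\ell_\infty(S,C(K))$ is a Grothendieck space whenever $C(K)$ is.
\end{enumerate}
\end{restatable*}

Both counterexamples have versions for Boolean algebras.

\begin{definition}
A Boolean algebra $\AAA$ has the \textit{Nikodym property} if the space of simple functions over $\AAA$, with the supremum norm, is barrelled. It has the \textit{Grothendieck property} if the completion of this space is a Grothendieck space.
\end{definition}

These two properties are closely related but different, see Schachermayer \cite{Sch} and Sobota and \.Zuchowski \cite{SZ}. We show that direct products distinguish between them.

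\begin{restatable*}{theorem}{thmalgebras}\label{thm_algebras}
Let $S$ be a set.
\begin{enumerate}[(1)]
\item The Nikodym property is preserved by all products of Boolean algebras indexed by $S$ if and only if $S$ is not Ulam measurable.
\item The Grothendieck property is preserved by all products of Boolean algebras indexed by $S$ if and only if $S$ is not Ulam real-measurable.
\end{enumerate}
In both statements products may be replaced by powers.
\end{restatable*}

The equivalences above are theorems of ZFC. They show that the large cardinals used in our counterexamples cannot be avoided. Since the continuum may be Ulam real-measurable, they also imply that, relative to the consistency of a measurable cardinal, ZFC does not decide whether $\ell_\infty([0,1],C(K))$ is a Grothendieck space whenever $C(K)$ is (Corollary \ref{cor_continuum}).

\medskip

Our proofs use several earlier techniques. Gliding hump arguments along a Boolean algebra of projections are the method of \cite{DFP92, DFP}, and Proposition \ref{prop_LR} is a variant of the theorem of \cite{LR}. \.Zuchowski \cite[Section 4]{Zuc} described the failure of the Nikodym property for filters on $\omega$ by submeasures of infinite total mass, and by disjointly supported non-negative measures whose masses tend to infinity. The bounded analogue is due to Marciszewski and Sobota \cite{MS}. We use the first of these devices in Theorem \ref{thm_local} and the second in Proposition \ref{prop_power}. Finally, our treatment of countably complete ultrafilters has parallels for abelian groups, in the \L o\'s--Eda theorem \cite[Chapter III]{EM} and in the study of radicals commuting with products \cite{DG}.

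\medskip

The paper is organized as follows. Section 2 collects notation and standard facts. In Section 3 we show that an unbounded sequence of functionals on an $\ell_\infty$-sum concentrates at a countably complete ultrafilter. Section 4 contains the positive results and Section 5 the counterexamples for normed spaces. In Section 6 we turn to Boolean algebras and $C(K)$-spaces. We close with some questions.

\section{Preliminaries}

All vector spaces are real. We write $\con$ for the cardinality of $\er$ and $c_{00}$ for the space of finitely supported sequences with the supremum norm. The functionals $x\mapsto n\cdot x(n)$ show that $c_{00}$ is not barrelled. Quotients and complemented subspaces of barrelled spaces are barrelled.

A normed space $X$ is \textit{ultrabornological} if a seminorm $p$ on $X$ is continuous as soon as $p\circ T$ is continuous for every bounded operator $T$ from a Banach space into $X$. Applying this to $p=\sup_n|\varphi_n|$, we see that such spaces are barrelled.

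For normed spaces $\seqs{X_s}$, the \textit{$\ell_\infty$-sum} $\lsum{X_s}$ consists of all $x\in\prod_sX_s$ with $\|x\|=\sup_s\|x(s)\|<\infty$. For $A\sub S$, the element $x\rs A$ agrees with $x$ on $A$ and vanishes elsewhere. If $\UU$ is an ultrafilter on $S$, the \textit{ultraproduct} $[X_s]_\UU$ is the quotient of the sum by the subspace $\{x\colon\lim_\UU\|x(s)\|=0\}$. The class $[x]$ of $x$ has norm $\lim_\UU\|x(s)\|$. Ultrapowers are denoted by $X_\UU$.

We count principal ultrafilters among the countably complete ones. A set is Ulam measurable if and only if it carries a non-principal countably complete ultrafilter. Hence, if $\UU$ is countably complete and $E$ is not Ulam measurable, then every function from $S$ into $E$ is constant on a member of $\UU$. This applies to $E=\er$.

We refer to \cite[Chapters 10 and 22]{Jech} for the following facts. The least Ulam measurable cardinal is the first measurable cardinal, and it is strongly inaccessible. The least Ulam real-measurable cardinal is the first real-valued measurable cardinal, and it is regular and uncountable. Supersets of Ulam (real-)measurable sets are Ulam (real-)measurable.

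A \textit{measure} on a Boolean algebra $\AAA$ is a bounded finitely additive real function $\nu$ on $\AAA$, and $|\nu|$ denotes its variation. Measures correspond to continuous functionals on the simple functions. Thus $\AAA$ has the Nikodym property if and only if every sequence of measures which is bounded on each element of $\AAA$ is bounded in norm. Both the Nikodym and the Grothendieck property pass to quotient algebras. We will use three classical results.
\begin{itemize}
\item (Nikodym) Every power set algebra has the Nikodym property, see \cite[Chapter VII]{Die}.
\item (Phillips) If $m_n$ are measures on $\PP(\omega)$ and $m_n(N)\to0$ for every $N\sub\omega$, then $m_n(\{n\})\to0$, see \cite[Chapter VII]{Die}. In particular, $c_0$ does not embed into $\ell_\infty$ as a complemented subspace.
\item A space $C(K)$ is a Grothendieck space if and only if it contains no complemented copy of $c_0$, see \cite[Proposition 5.3]{Sch} and \cite{Cem}.
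\end{itemize}

The completion of the space of simple functions over $\AAA$ is $C(St(\AAA))$, where $St(\AAA)$ is the Stone space. For a product of Boolean algebras we have an isometry
\begin{equation}\label{eq_product}\tag{$\ast$}
C\Big(St\Big(\prod_{s\in S}\AAA_s\Big)\Big)\cong\Big(\bigoplus_{s\in S}C(St(\AAA_s))\Big)_\infty,
\end{equation}
which sends $\chi_a$ to $\seqs{\chi_{a(s)}}$. It is onto because every function in the unit ball of $C(St(\AAA_s))$ is within $1/m$ of a simple function with values in $\{j/m\colon|j|\leq m\}$.

The next two lemmas are well known.

\begin{lemma}\label{lem_c0}
A Banach space $Y$ contains a complemented copy of $c_0$ if and only if there are a weak* null sequence $\seqn{\varphi_n}$ in $Y^*$ and a sequence $\seqn{y_n}$ in $Y$ such that $\varphi_n(y_n)\not\to0$ and the sums $\sum_{n\in F}y_n$, for $F\sub\omega$ finite, form a bounded set.
\end{lemma}
\begin{proof}
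Necessity is clear. For sufficiency, define bounded operators $T\colon c_0\to Y$ and $R\colon Y\to c_0$ by $Te_n=y_n$ and $Ry=\seqn{\varphi_n(y)}$. Since $\|RTe_n\|\not\to0$, the operator $RT$ is not compact. It is therefore an isomorphism on a copy $H$ of $c_0$, see \cite[Section 2.4]{AK}. By Sobczyk's theorem $RT[H]$ is complemented in $c_0$, and so $T[H]$ is complemented in $Y$.
\end{proof}

\begin{lemma}\label{lem_antichain}
Let $\seqn{\mu_n}$ be a sequence of measures on $\AAA$ which is bounded on each element of $\AAA$ but not in norm. There are pairwise disjoint $a_k\in\AAA$ and $n_0<n_1<\ldots$ such that $|\mu_{n_k}(a_k)|>k$ for every $k\in\omega$.
\end{lemma}
\begin{proof}
Call $b\in\AAA$ bad if $\sup_n|\mu_n|(b)=\infty$. The unit of $\AAA$ is bad. Given a bad $b$ and $k\in\omega$, there are an arbitrarily large $n_k$ and $c\leq b$ with $|\mu_{n_k}(c)|>k+\sup_n|\mu_n(b)|$. Then $|\mu_{n_k}(c)|>k$ and $|\mu_{n_k}(b\sm c)|>k$. One of $c$ and $b\sm c$ is bad. Let $a_k$ be the other one and continue below the bad one.
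\end{proof}

\section{Sequences of functionals on decomposable sets}

In this section we prove the localization results on which the rest of the paper depends. A sequence $\seqn{A_n}$ of subsets of $S$ is \textit{point-finite} if every point of $S$ lies in only finitely many $A_n$. A \textit{submeasure} on $S$ is a monotone subadditive function $\psi\colon\PP(S)\to[0,\infty]$ with $\psi(\emptyset)=0$. We allow it to be infinite on singletons, and we regard a sequence constantly equal to $\infty$ as tending to $\infty$.

\begin{lemma}\label{lem_submeasure}
Let $\psi$ be a submeasure on $S$ with $\psi(S)=\infty$. Assume that there is no point-finite sequence $\seqk{A_k}$ with $\psi(A_k)\to\infty$. Then there are a countably complete ultrafilter $\UU$ on $S$, a set $T\in\UU$, and $M<\infty$ such that $\psi(A)=\infty$ and $\psi(T\sm A)\leq M$ for every $A\in\UU$.
\end{lemma}
\begin{proof}
Call a set $A$ large if $\psi(A)=\infty$. There is no infinite disjoint family of large sets, so some large set $T$ is not a union of two disjoint large sets. By subadditivity,
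\[\UU=\{A\sub S\colon\psi(A\cap T)=\infty\}\]
is an ultrafilter. All its members are large. It is countably complete, because a decreasing sequence with empty intersection is point-finite.

If there were no $M$ as required, we could choose $A_k\in\UU$ with $\psi(T\sm A_k)>k$. The set $A=\bigcap_kA_k$ would then belong to $\UU$ and satisfy $\psi(T\sm A)=\infty$, which contradicts the choice of $T$.
\end{proof}

Fix now normed spaces $\seqs{Z_s}$.

\begin{definition}
A bounded set $B\sub\lsum{Z_s}$ is \textit{decomposable} if $0\in B$ and, for every partition of $S$ into countably many sets $S_k$ and all $x_k\in B$, the element which agrees with $x_k$ on $S_k$ for every $k$ belongs to $B$. A sequence $\seqn{y_n}$ is \textit{$B$-summable} if $\sum_{n\in F}y_n\in B$ for every finite $F\sub\omega$.
\end{definition}

Let $B$ be decomposable and let $V$ be its linear span, with the inherited norm. For $\varphi\in V^*$ and $x\in V$, the function $A\mapsto\varphi(x\rs A)$ is a measure on $\PP(S)$.

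\begin{lemma}\label{lem_hump}
Let $\varphi_n\in V^*$, let $\seqn{y_n}$ be $B$-summable, and put $\nu_n(A)=\varphi_n(y_n\rs A)$. Let $\seqn{A_n}$ be point-finite.
\begin{enumerate}[(1)]
\item If $\sup_n|\varphi_n(x)|<\infty$ for every $x\in B$, then $\sup_n|\nu_n|(A_n)<\infty$.
\item If $\varphi_n(x)\to0$ for every $x\in B$, then $|\nu_n|(A_n)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $C_n\sub A_n$ with $|\nu_n|(A_n)\leq3|\nu_n(C_n)|$. For $N\sub\omega$ let
\[z_N=\sum_{n\in N}y_n\rs C_n,\]
where the sum is finite at each coordinate. Partition $S$ according to the finite set $F(s)=\{n\in N\colon s\in C_n\}$. This partition is countable, and on the piece where $F(s)=F$ the element $z_N$ agrees with $\sum_{n\in F}y_n$. Hence $z_N\in B$.

It follows that $m_n(N)=\varphi_n(z_N)$ defines measures on $\PP(\omega)$, and $m_n(\{n\})=\nu_n(C_n)$. Now (1) follows from the theorem of Nikodym and (2) from the lemma of Phillips.
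\end{proof}

The hypotheses of Lemma \ref{lem_hump} are inherited by subsequences of the sequence of pairs $(\varphi_n,y_n)$. We will use this without further mention.

For a measure $\nu$ on $\PP(S)$ and an ultrafilter $\UU$ on $S$, directed by reverse inclusion, the limit $\lim_{A\in\UU}\nu(A)$ exists. It is the mass which the Radon extension of $\nu$ to $\beta S$ gives to the point $\UU$. Its absolute value is therefore $\inf_{A\in\UU}|\nu|(A)$. For $\varphi\in V^*$ and $x\in V$ we put
\[\varphi^\UU(x)=\lim_{A\in\UU}\varphi(x\rs A).\]
This is a linear functional with $|\varphi^\UU(x)|\leq\|\varphi\|\cdot\lim_\UU\|x(s)\|$. If $\UU$ is the principal ultrafilter at $s$, then $\varphi^\UU(x)=\varphi(x\rs\{s\})$.

\begin{theorem}\label{thm_local}
Let $\seqn{\varphi_n}$ be a sequence in $V^*$ which is bounded at each point of $B$. Let $\seqn{y_n}$ be a $B$-summable sequence with $\sup_n|\varphi_n(y_n)|=\infty$. Then there is a countably complete ultrafilter $\UU$ on $S$ such that:
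\begin{enumerate}[(1)]
\item $\sup_n|\varphi_n^\UU(x)|<\infty$ for every $x\in B$,
\item $\sup_n|\varphi_n^\UU(y_n)|=\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\nu_n(A)=\varphi_n(y_n\rs A)$ and consider the submeasure
\[\psi=\sup_{n\in\omega}|\nu_n|.\]
We have $\psi(S)=\infty$. Suppose that $\psi(A_k)\to\infty$ for a point-finite sequence $\seqk{A_k}$, and choose $n_k$ with $|\nu_{n_k}|(A_k)\to\infty$. Each $\nu_n$ is bounded, so $n_k\to\infty$, and after passing to a subsequence we may assume that $n_0<n_1<\ldots$. This contradicts Lemma \ref{lem_hump}.(1).

We may thus take $\UU$, $T$, and $M$ from Lemma \ref{lem_submeasure}. For every $n$ we get
\[|\varphi_n^\UU(y_n)|=\inf_{A\in\UU}|\nu_n|(A)\geq|\nu_n|(T)-M.\]
Since $\psi(T)=\infty$, this proves (2).

For $x\in B$, the measures $A\mapsto\varphi_n(x\rs A)$ are bounded on each subset of $S$, because $x\rs A\in B$. By the theorem of Nikodym they are uniformly bounded, which gives (1).
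\end{proof}

For bounded sequences of functionals we obtain a $\sigma$-additive measure in place of an ultrafilter. When $V$ is the whole sum, the next proposition is the theorem of Leung and R\"abiger.

\begin{proposition}\label{prop_LR}
Assume that $S$ is not Ulam real-measurable and that each $Z_s$ is a Banach space without complemented copies of $c_0$. Let $V$ be a closed subspace of $\lsum{Z_s}$ which contains all elements supported on a single point and whose closed unit ball $B$ is decomposable. Then $V$ contains no complemented copy of $c_0$.
\end{proposition}
\begin{proof}
Suppose otherwise. By Lemma \ref{lem_c0} there are a weak* null, hence bounded, sequence $\seqn{\varphi_n}$ in $V^*$ and a $B$-summable sequence $\seqn{y_n}$ with $\inf_n|\varphi_n(y_n)|>0$. The measures $\nu_n(A)=\varphi_n(y_n\rs A)$ are uniformly bounded. Let $\lambda(A)$ be the limit of $|\nu_n|(A)$ along a fixed non-principal ultrafilter on $\omega$. Then $\lambda$ is a non-zero non-negative measure on $\PP(S)$.

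We claim that $\lambda$ is $\sigma$-additive. If not, there are $\eps>0$ and a decreasing sequence $\seqk{A_k}$ with empty intersection such that $\lambda(A_k)>\eps$ for all $k$. We can then choose $n_0<n_1<\ldots$ with $|\nu_{n_k}|(A_k)>\eps$, contrary to Lemma \ref{lem_hump}.(2).

By the assumption on $S$, there is $s\in S$ with $\lambda(\{s\})>0$. Thus $\varphi_n(y_n\rs\{s\})\not\to0$. Lemma \ref{lem_c0}, applied to the vectors $y_n(s)$ and the restrictions of $\varphi_n$ to $Z_s$, yields a complemented copy of $c_0$ in $Z_s$, a contradiction.
\end{proof}

\section{Barrelledness and ultraproducts}

We first reduce the problem, for an arbitrary index set, to countably complete ultraproducts.

\begin{theorem}\label{thm_ultra}
Let $S$ be a set.
\begin{enumerate}[(1)]
\item For normed spaces $\seqs{X_s}$, the sum $\lsum{X_s}$ is barrelled if and only if $[X_s]_\UU$ is barrelled for every countably complete ultrafilter $\UU$ on $S$.
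\item For Boolean algebras $\seqs{\AAA_s}$, the product $\prod_s\AAA_s$ has the Nikodym property if and only if the ultraproduct $\prod_s\AAA_s/\UU$ has it for every countably complete ultrafilter $\UU$ on $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Ultraproducts are quotients, so both conditions are necessary.

(1) Suppose that $\seqn{\varphi_n}$ is a pointwise bounded sequence of functionals on the sum which is not bounded in norm. We may assume that $\|\varphi_n\|>2\cdot4^n$. Choose $y_n$ with $\|y_n\|\leq2^{-n-1}$ and $|\varphi_n(y_n)|>2^n$. The closed unit ball $B$ of the sum is decomposable and $\seqn{y_n}$ is $B$-summable. Let $\UU$ be given by Theorem \ref{thm_local}. The functionals $\varphi_n^\UU$ induce a sequence in the dual of $[X_s]_\UU$ which is pointwise bounded but not bounded in norm.

(2) Suppose that the product does not have the Nikodym property. By Lemma \ref{lem_antichain} there are measures $\mu_n$ on it, bounded on each element, and pairwise disjoint elements $a_n$ with $|\mu_n(a_n)|\to\infty$. Using \eqref{eq_product}, we regard
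\[B=\Big\{\chi_a\colon a\in\prod_{s\in S}\AAA_s\Big\}\]
as a subset of $\lsum{C(St(\AAA_s))}$. It is decomposable, and $\seqn{\chi_{a_n}}$ is $B$-summable. Apply Theorem \ref{thm_local} to the functionals $\varphi_n$ of integration with respect to $\mu_n$. The measures $a\mapsto\varphi_n^\UU(\chi_a)$ depend only on the class of $a$ modulo $\UU$. They show that $\prod_s\AAA_s/\UU$ does not have the Nikodym property.
\end{proof}

If $S$ or $X$ is not Ulam measurable, then every countably complete ultrapower of $X$ over $S$ is isometric to $X$. So Theorem \ref{thm_ultra}.(1) contains the result of \cite{DFP}.

To handle Asplund spaces we identify the duals of their ultrapowers. Namioka and Phelps \cite{NP} proved that if $Z$ is an Asplund space, then every non-empty bounded subset of $Z^*$ has non-empty relatively weak* open subsets of arbitrarily small diameter.

For a bounded function $f\colon S\to X^*$, define $[f]\in(X_\UU)^*$ by $[f]([x])=\lim_\UU f(s)(x(s))$. We have $\|[f]\|=\lim_\UU\|f(s)\|$. Hence these functionals form a subspace isometric to the Banach space $(X^*)_\UU$, and in particular a closed one.

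\begin{proposition}\label{prop_dual}
Let $X$ be a normed space whose completion is Asplund, and let $\UU$ be a countably complete ultrafilter on $S$. Then every element of $(X_\UU)^*$ is of the form $[f]$.
\end{proposition}
\begin{proof}
Below, ``almost all'' refers to $\UU$ and closures are taken in the weak* topology. Fix $\varphi\in(X_\UU)^*$ with $\|\varphi\|\leq1$ and $\eps>0$. It is enough to find $f$ with $\|\varphi-[f]\|\leq\eps$.

Let $K_0$ be the closed unit ball of $X^*$. Obtain $K_{\xi+1}$ from $K_\xi$ by removing all its relatively weak* open subsets of diameter at most $\eps$, and take intersections at limit ordinals. The sets $K_\xi$ are weak* compact. On $K_0$ the weak* topologies given by $X$ and by its completion agree, so $K_\theta=\emptyset$ for some $\theta$. For $h\colon S\to\theta+1$ put
\[D_h=\big\{[f]\colon f\colon S\to K_0\text{ and }f(s)\in K_{h(s)}\text{ for almost all }s\big\}.\]
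For the constant function $0$, the set $D_0$ is absolutely convex and $1$-norming, so $\varphi\in\overline{D_0}$. For the constant function $\theta$ we have $D_\theta=\emptyset$. As $\UU$ is countably complete, the relation ``$k(s)<h(s)$ for almost all $s$'' is well-founded. Let $h$ be minimal with $\varphi\notin\overline{D_h}$.

There are $x_1,\ldots,x_m\in\ell_\infty(S,X)$ and $\delta>0$ such that no $\rho\in D_h$ satisfies $|(\rho-\varphi)([x_i])|\leq\delta$ for all $i$. Put
\begin{align*}
O&=\big\{\rho\in(X_\UU)^*\colon|(\rho-\varphi)([x_i])|<\delta\text{ for all }i\big\},\\
L_s&=\big\{x^*\in K_0\colon|x^*(x_i(s))-\varphi([x_i])|\leq\delta\text{ for all }i\big\}.
\end{align*}
Each $L_s$ is weak* compact, and $L_s\cap K_{h(s)}=\emptyset$ for almost all $s$. If $f\colon S\to K_0$ and $[f]\in O$, then $f(s)\in L_s$ for almost all $s$. Since $O$ meets $D_0$, almost all $L_s$ are non-empty.

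By compactness, for almost all $s$ the least $\xi$ with $L_s\cap K_\xi=\emptyset$ is a successor ordinal $k(s)+1\leq h(s)$. Put $k(s)=0$ for the remaining $s$. The minimality of $h$ gives $\varphi\in\overline{D_k}$, and therefore $\varphi\in\overline{D_k\cap O}$.

For almost all $s$, the compact set $L_s\cap K_{k(s)}$ is disjoint from $K_{k(s)+1}$. It is thus covered by finitely many closed balls of radius $\eps$ with centres in $K_0$. By countable completeness, the number of balls is the same number $r$ for almost all $s$. Let $f_1(s),\ldots,f_r(s)$ be their centres. Then $D_k\cap O$ is covered by the closed balls of radius $\eps$ with centres $[f_1],\ldots,[f_r]$. The union of these balls is weak* closed, so it contains $\varphi$.
\end{proof}

\thmasplund
\begin{proof}
By Theorem \ref{thm_ultra}, it suffices to show that $X_\UU$ is barrelled for every countably complete $\UU$. Take a sequence in $(X_\UU)^*$ which is not bounded in norm. By Proposition \ref{prop_dual} it has the form $\seqn{[f_n]}$.

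Every real function on $S$ is constant on a member of $\UU$. Hence there is $A\in\UU$ such that $\|f_n(s)\|=\|[f_n]\|$ for all $n\in\omega$ and $s\in A$. As $X$ is barrelled, for $s\in A$ we can choose $x(s)$ in the unit ball of $X$ with $\sup_n|f_n(s)(x(s))|=\infty$. Let $x(s)=0$ for $s\notin A$. By countable completeness again, there is $s\in A$ such that $[f_n]([x])=f_n(s)(x(s))$ for all $n$. So the sequence is unbounded at $[x]$.
\end{proof}

\section{The counterexamples}\label{sec_counter}

Let $\kappa$ be a regular uncountable cardinal, $Z$ a Banach space, and $E$ a linear subspace of $Z$. For $\alpha<\kappa$, let $X_\alpha$ be the space of all $x\in\ell_\infty(\kappa,Z)$ such that:
\begin{itemize}
\item $x(\xi)=0$ for every $\xi\geq\alpha$,
\item $x(\xi)\in E$ for all but countably many $\xi$.
\end{itemize}
We put
\[X_\kappa(E,Z)=\bigcup_{\alpha<\kappa}X_\alpha,\]
with the supremum norm. Every countable subset of $X_\kappa(E,Z)$ is contained in some $X_\alpha$. We regard $X_\alpha$ as a subspace of $\ell_\infty(\alpha,Z)$. Its closed unit ball is decomposable, and it contains all $Z$-valued functions supported on a single point of $\alpha$.

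We first show that, in the absence of Ulam measures below $\kappa$, this space inherits good properties from $Z$, however badly $E$ behaves.

\begin{proposition}\label{prop_good}
\leavevmode
\begin{enumerate}[(1)]
\item If no $\alpha<\kappa$ is Ulam measurable, then $X_\kappa(E,Z)$ is ultrabornological.
\item If no $\alpha<\kappa$ is Ulam real-measurable, $E$ is closed, and $Z$ contains no complemented copy of $c_0$, then $X_\kappa(E,Z)$ is a Banach space without complemented copies of $c_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $p$ be a seminorm whose composition with every bounded operator from a Banach space into $X_\kappa(E,Z)$ is continuous. Suppose that $p$ is not continuous. Then it is unbounded on the closed unit ball $B$ of some $X_\alpha$. The formula
\[\psi(A)=\sup\{p(x\rs A)\colon x\in B\}\]
defines a submeasure on $\alpha$ with $\psi(\alpha)=\infty$.

Assume that $\seqk{A_k}$ is point-finite and $\psi(A_k)\to\infty$. Choose $x_k\in B$ vanishing outside $A_k$ with $p(x_k)\to\infty$. For $t\in\ell_1$ let $Tt=\sum_kt(k)x_k$. This sum is finite at each coordinate, so $(Tt)(\xi)\in E$ whenever all $x_k(\xi)$ lie in $E$. The latter holds for all but countably many $\xi$. Thus $T$ is a bounded operator from $\ell_1$ into $X_\alpha$. But $p(Te_k)\to\infty$, a contradiction.

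Lemma \ref{lem_submeasure} now gives a countably complete ultrafilter on $\alpha$ on whose members $\psi$ is infinite. It must be principal, so $\psi(\{\xi\})=\infty$ for some $\xi<\alpha$. This is impossible, since the functions supported on $\{\xi\}$ form a Banach space.

(2) As $E$ is closed, each $X_\alpha$ is complete, and hence so is $X_\kappa(E,Z)$. A complemented copy of $c_0$ would be contained in some $X_\alpha$ and complemented there. This is excluded by Proposition \ref{prop_LR}.
\end{proof}

An Ulam measure on $\kappa$ itself allows us to recover $E$ by integrating twice.

\begin{proposition}\label{prop_projection}
Let $\mu$ be an Ulam measure on $\kappa$ which vanishes on bounded subsets of $\kappa$, and let $X=X_\kappa(E,Z)$. Assume that one of the following holds:
\begin{enumerate}[(a)]
\item $\mu$ is $\{0,1\}$-valued and $E$ is not Ulam measurable,
\item $E$ is closed and separable.
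\end{enumerate}
Then the formula
\[QF=\int\Big(\int F(\alpha)(\xi)\,d\mu(\alpha)\Big)d\mu(\xi)\]
defines an operator $Q\colon\ell_\infty(\kappa,X)\to E$ of norm at most $1$. Moreover, there is a linear isometry $J\colon E\to\ell_\infty(\kappa,X)$ such that $QJ$ is the identity on $E$.
\end{proposition}
\begin{proof}
Let $f$ be a bounded function which is defined and takes values in $E$ $\mu$-almost everywhere on $\kappa$. In case (a) it is constant almost everywhere, and $\int f\,d\mu$ denotes its almost sure value. In case (b) it is Bochner integrable, because all subsets of $\kappa$ are measurable. In both cases the integral belongs to $E$, depends linearly on $f$, and has norm at most $\sup\|f\|$.

Fix $F\in\ell_\infty(\kappa,X)$. For each $\alpha<\kappa$ the set $C_\alpha=\{\xi\colon F(\alpha)(\xi)\notin E\}$ is countable. Choose functions $h_n\colon\kappa\to\kappa$ such that $C_\alpha\sub\{h_n(\alpha)\colon n\in\omega\}$ for every $\alpha$. For fixed $n$ the sets $h_n^{-1}(\{\xi\})$ are pairwise disjoint, so the set
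\[D=\big\{\xi<\kappa\colon\mu\big(h_n^{-1}(\{\xi\})\big)>0\text{ for some }n\in\omega\big\}\]
is countable. For $\xi\notin D$ we have
\[\mu\big(\{\alpha\colon F(\alpha)(\xi)\notin E\}\big)\leq\sum_{n\in\omega}\mu\big(h_n^{-1}(\{\xi\})\big)=0.\]
Hence the inner integral exists and belongs to $E$ for every $\xi\notin D$. Since $\mu(D)=0$, the outer integral exists as well. The map $Q$ is linear and $\|QF\|\leq\|F\|$.

For $e\in E$ define
\[(Je)(\alpha)(\xi)=\begin{cases}e,&\text{if }\xi<\alpha,\\0,&\text{otherwise.}\end{cases}\]
Then $(Je)(\alpha)\in X_\alpha$ and $\|Je\|=\|e\|$. For each $\xi$, almost all $\alpha$ are greater than $\xi$. So the inner integral equals $e$ for every $\xi$, and $QJe=e$.
\end{proof}

If $\kappa$ is the least Ulam real-measurable cardinal, then every Ulam measure on $\kappa$ vanishes on bounded sets. Otherwise its normalized restriction would be an Ulam measure on some $\alpha<\kappa$. The same holds for the least Ulam measurable cardinal and $\{0,1\}$-valued measures.

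\thmuniversal
\begin{proof}
Let $Z$ be the completion of $E$ and $X=X_\kappa(E,Z)$. This space is ultrabornological by Proposition \ref{prop_good}.(1). Since $\kappa$ is strongly inaccessible, we have $|Z|<\kappa$ and $|X_\alpha|<\kappa$ for all $\alpha<\kappa$, and so $|X|=\kappa$. By case (a) of Proposition \ref{prop_projection}, $JQ$ is a norm-one projection of $\ell_\infty(\kappa,X)$ onto an isometric copy of $E$.
\end{proof}

\thmbarrelled
\begin{proof}
$(1)\Rightarrow(2)$ By \cite{DFP}, or by Theorem \ref{thm_ultra}.(1).

$(2)\Rightarrow(3)$ Ultrabornological spaces are barrelled.

$(3)\Rightarrow(1)$ Suppose that $S$ is Ulam measurable, and let $\kappa\leq|S|$ be the least Ulam measurable cardinal. Take $X$ from Theorem \ref{thm_universal} for $E=c_{00}$. Then $c_{00}$ is complemented in $\ell_\infty(\kappa,X)$, which is complemented in $\ell_\infty(S,X)$. Hence the last space is not barrelled.
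\end{proof}

The following corollary shows that the Asplund property in Theorem \ref{thm_asplund} cannot be replaced by the Radon--Nikodym property or the Schur property.

\begin{corollary}\label{cor_l1}
If $\kappa$ is the least Ulam measurable cardinal, then there is a dense barrelled subspace $Y$ of $\ell_1(\kappa)$ such that $\ell_\infty(\kappa,Y)$ is not barrelled.
\end{corollary}
\begin{proof}
Take $X$ from Theorem \ref{thm_universal} for $E=c_{00}$. Let $q$ be a quotient map from $\ell_1(\kappa)$ onto the completion of $X$, and put $Y=q^{-1}[X]$. Then $Y$ is dense in $\ell_1(\kappa)$ and $q$ maps $Y$ openly onto $X$. Consequently, $\ell_\infty(\kappa,X)$ is a quotient of $\ell_\infty(\kappa,Y)$, and the latter space is not barrelled.

Let $\seqn{\varphi_n}$ be pointwise bounded on $Y$. The restrictions of $\varphi_n$ to the Banach space $\ker q$ are bounded in norm, so they extend to a bounded sequence $\seqn{\rho_n}$ in $Y^*$. The functionals $\varphi_n-\rho_n$ factor through $X$ and are pointwise bounded. As $X$ is barrelled, they are bounded in norm. Thus $Y$ is barrelled.
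\end{proof}

\section{The Nikodym property vs the Grothendieck property}

We now apply the construction to Boolean algebras. Let $\kappa$ again be regular and uncountable. Let $\II_\kappa$ be the ideal of all sets $A\sub\kappa\times\omega$ such that:
\begin{itemize}
\item $A\sub\alpha\times\omega$ for some $\alpha<\kappa$,
\item the section $\{n\colon(\xi,n)\in A\}$ is finite for all but countably many $\xi$.
\end{itemize}
Let $\AAA_\kappa$ be the algebra consisting of the members of $\II_\kappa$ and their complements. We identify $\ell_\infty(\kappa\times\omega)$ with $\ell_\infty(\kappa,\ell_\infty)$.

\begin{proposition}\label{prop_algebra}
\leavevmode
\begin{enumerate}[(1)]
\item If no $\alpha<\kappa$ is Ulam measurable, then $\AAA_\kappa$ has the Nikodym property.
\item If no $\alpha<\kappa$ is Ulam real-measurable, then $\AAA_\kappa$ has the Grothendieck property.
\end{enumerate}
\end{proposition}
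\begin{proof}
(1) Suppose not. By Lemma \ref{lem_antichain} there are measures $\mu_n$ on $\AAA_\kappa$, bounded on each element, and pairwise disjoint sets $A_n\in\AAA_\kappa$ with $|\mu_n(A_n)|\to\infty$. At most one $A_n$ lies outside $\II_\kappa$. After discarding it, we find $\alpha<\kappa$ such that all the $A_n$ are contained in $\alpha\times\omega$. The set
\[B=\{\chi_A\colon A\in\II_\kappa,\ A\sub\alpha\times\omega\}\sub\ell_\infty(\alpha,\ell_\infty)\]
is decomposable, and $\seqn{\chi_{A_n}}$ is $B$-summable.

Theorem \ref{thm_local} gives a countably complete ultrafilter on $\alpha$, which must be principal. So for some $\xi<\alpha$ we have
\[\sup_{n\in\omega}\big|\mu_n\big(A_n\cap(\{\xi\}\times\omega)\big)\big|=\infty.\]
Since $\PP(\{\xi\}\times\omega)\sub\II_\kappa$, this contradicts the theorem of Nikodym.

(2) Let $X=X_\kappa(c_0,\ell_\infty)$. By Proposition \ref{prop_good}.(2), this is a Banach space without complemented copies of $c_0$. It contains $\chi_A$ for every $A\in\II_\kappa$. Conversely, if $x\in X$ and $\eps>0$, then $\{(\xi,n)\colon|x(\xi)(n)|\geq\eps\}\in\II_\kappa$. Therefore $X$ is the closed linear span of $\{\chi_A\colon A\in\II_\kappa\}$, and
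\[C(St(\AAA_\kappa))\cong X\oplus\er\mathbf 1.\]
If the finite sums of the vectors $y_n=x_n+t_n\mathbf 1$, where $x_n\in X$, are bounded, then $t_n\to0$ and the finite sums of the $x_n$ are bounded. So Lemma \ref{lem_c0} shows that $C(St(\AAA_\kappa))$ contains no complemented copy of $c_0$ either. Hence it is a Grothendieck space.
\end{proof}

\begin{proposition}\label{prop_power}
Let $\mu$ be an Ulam measure on $\kappa$ which vanishes on bounded sets. Then the power $(\AAA_\kappa)^\kappa$ does not have the Grothendieck property. If $\mu$ is $\{0,1\}$-valued, then it does not have the Nikodym property either.
\end{proposition}
\begin{proof}
For $a\in(\AAA_\kappa)^\kappa$ and $n\in\omega$ put
\[m_n(a)=\int\Big(\int\chi_{a(\alpha)}(\xi,n)\,d\mu(\alpha)\Big)d\mu(\xi),\qquad m(a)=\mu\big(\{\alpha\colon a(\alpha)\notin\II_\kappa\}\big).\]
These are finitely additive probability measures on the power.

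Fix $a$. Let $F(\alpha)=\chi_{a(\alpha)}$ if $a(\alpha)\in\II_\kappa$, and $F(\alpha)=\chi_{a(\alpha)}-\mathbf 1$ otherwise. Then $F$ is a bounded function from $\kappa$ into $X_\kappa(c_0,\ell_\infty)$. By case (b) of Proposition \ref{prop_projection} we have $QF\in c_0$. The $n$-th coordinate of $QF$ is $m_n(a)-m(a)$. Hence
\[m_n(a)\to m(a)\quad\text{for every }a\in(\AAA_\kappa)^\kappa.\]
Since $\|m_n-m\|\leq2$, the sequence $\seqn{m_n-m}$ is weak* null.

Define pairwise disjoint elements $b_k$ of the power by $b_k(\alpha)=\alpha\times\{k\}$. Then $m(b_k)=0$, $m_k(b_k)=1$, and $m_n(b_k)=0$ for $n\neq k$. The formula $\nu\mapsto\sum_k\nu(b_k)$ defines a bounded functional on the space of measures, and it takes the value $1$ at every $m_n-m$. So $\seqn{m_n-m}$ is not weakly null, and the Grothendieck property fails.

If $\mu$ is $\{0,1\}$-valued, then so are $m_n$ and $m$. Thus for every $a$ we have $m_n(a)=m(a)$ for all large $n$. The measures $n(m_n-m)$ are therefore bounded on each element, while $n(m_n-m)(b_n)=n$. So the Nikodym property fails.
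\end{proof}

\thmalgebras
\begin{proof}
(1) If $S$ is not Ulam measurable, then the Nikodym property is preserved by Theorem \ref{thm_ultra}.(2). Otherwise, let $\kappa\leq|S|$ be the least Ulam measurable cardinal. By Propositions \ref{prop_algebra} and \ref{prop_power}, $\AAA_\kappa$ has the Nikodym property and $(\AAA_\kappa)^\kappa$ does not. The latter algebra is a quotient of $(\AAA_\kappa)^S$.

(2) If $S$ is not Ulam real-measurable, then the Grothendieck property is preserved by \eqref{eq_product} and Proposition \ref{prop_LR}. Otherwise we argue as in (1), with the least Ulam real-measurable cardinal as $\kappa$.
\end{proof}

\thmczero
\begin{proof}
$(1)\Rightarrow(2)$ By \cite{LR}, or by Proposition \ref{prop_LR}.

$(2)\Rightarrow(3)$ The space $\ell_\infty(S,C(K))$ is isometric to $C(L)$ for some compact space $L$. Such a space is Grothendieck exactly when it contains no complemented copy of $c_0$.

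$(3)\Rightarrow(1)$ If $S$ is Ulam real-measurable, then Theorem \ref{thm_algebras}.(2) gives an algebra $\AAA$ with the Grothendieck property such that $\AAA^S$ fails it. By \eqref{eq_product}, condition (3) fails for $K=St(\AAA)$.
\end{proof}

The cardinal $\con$ is never Ulam measurable. It is Ulam real-measurable if and only if Lebesgue measure has a $\sigma$-additive extension to all subsets of $[0,1]$. This fails under the Continuum Hypothesis, and Solovay \cite{Sol} proved it consistent relative to a measurable cardinal.

\begin{corollary}\label{cor_continuum}
The following are equivalent:
\begin{enumerate}[(1)]
\item Lebesgue measure has a $\sigma$-additive extension to all subsets of $[0,1]$;
\item there is a Grothendieck space $C(K)$ such that $\ell_\infty([0,1],C(K))$ contains a complemented copy of $c_0$;
\item there is a Boolean algebra $\AAA$ with both the Nikodym and the Grothendieck property such that $\AAA^\con$ has the Nikodym property but not the Grothendieck property.
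\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{thm_c0} gives $(1)\Leftrightarrow(2)$, and Theorem \ref{thm_algebras}.(2) gives $(3)\Rightarrow(1)$. Assume (1) and let $\kappa\leq\con$ be the least Ulam real-measurable cardinal. By Proposition \ref{prop_algebra}, $\AAA_\kappa$ has both properties. Its $\con$-th power has the Nikodym property by Theorem \ref{thm_algebras}.(1), and fails the Grothendieck property by Proposition \ref{prop_power}.
\end{proof}

\section{Final remarks and questions}

\subsection{Other assumptions on the range space}
By Theorem \ref{thm_barrelled}, assuming that $X$ is ultrabornological does not remove the restriction on $S$. Baire normed spaces form another subclass of the barrelled ones, and our construction does not decide their case.

\begin{question}
Is $\ell_\infty(S,X)$ barrelled for every set $S$ and every Baire normed space $X$?
\end{question}

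Theorem \ref{thm_asplund} and Corollary \ref{cor_l1} leave the following case open.

\begin{question}
Is $\ell_\infty(S,X)$ barrelled for every set $S$ and every barrelled normed space $X$ whose completion contains no copy of $\ell_1$?
\end{question}

\subsection{Ultrapowers}
If the measure $\mu$ in Proposition \ref{prop_projection} is $\{0,1\}$-valued and $\UU$ is the associated ultrafilter, then $Q$ factors through $X_\UU$. Suppose that the least Ulam real-measurable cardinal $\kappa$ is measurable. Then $X_\kappa(c_0,\ell_\infty)$ contains no complemented copy of $c_0$, while one of its ultrapowers does. This cannot happen for countably incomplete ultrafilters, by \cite{ACCGM}. Our argument uses the absence of all Ulam measures below $\kappa$.

\begin{question}
Does the existence of a measurable cardinal alone imply that some Banach space without complemented copies of $c_0$ has an ultrapower containing a complemented copy of $c_0$?
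\end{question}

\begin{thebibliography}{99}

\bibitem{AK} F. Albiac, N. J. Kalton, \textit{Topics in Banach space theory}, Graduate Texts in Mathematics 233, Springer, 2006.

\bibitem{ACCGM} A. Avil\'es, F. Cabello S\'anchez, J. M. F. Castillo, M. Gonz\'alez, Y. Moreno, \textit{On ultrapowers of Banach spaces of type $\mathcal L_\infty$}, Fund. Math. 222 (2013), 195--212.

\bibitem{Cem} P. Cembranos, \textit{$C(K,E)$ contains a complemented copy of $c_0$}, Proc. Amer. Math. Soc. 91 (1984), 556--558.

\bibitem{Die} J. Diestel, \textit{Sequences and series in Banach spaces}, Graduate Texts in Mathematics 92, Springer, 1984.

\bibitem{Dre} L. Drewnowski, \textit{Barrelled spaces with Boolean rings of projections}, Collect. Math. 48 (1997), 467--478.

\bibitem{DFP92} L. Drewnowski, M. Florencio, P. J. Pa\'ul, \textit{The space of Pettis integrable functions is barrelled}, Proc. Amer. Math. Soc. 114 (1992), 687--694.

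\bibitem{DFP} L. Drewnowski, M. Florencio, P. J. Pa\'ul, \textit{On the barrelledness of spaces of bounded vector functions}, Arch. Math. (Basel) 63 (1994), 449--458.

\bibitem{DG} M. Dugas, R. G\"obel, \textit{On radicals and products}, Pacific J. Math. 118 (1985), 79--104.

\bibitem{EM} P. C. Eklof, A. H. Mekler, \textit{Almost free modules. Set-theoretic methods}, revised edition, North-Holland, 2002.

\bibitem{FL} J. C. Ferrando, S. V. L\"udkovsky, \textit{Some barrelledness properties of $c_0(\Omega,X)$}, J. Math. Anal. Appl. 274 (2002), 577--585.

\bibitem{Jech} T. Jech, \textit{Set theory}, third millennium edition, Springer, 2003.

\bibitem{LR} D. Leung, F. R\"abiger, \textit{Complemented copies of $c_0$ in $\ell^\infty$-sums of Banach spaces}, Illinois J. Math. 34 (1990), 52--58.

\bibitem{MS} W. Marciszewski, D. Sobota, \textit{The Josefson--Nissenzweig theorem and filters on $\omega$}, Arch. Math. Logic 63 (2024), 773--812.

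\bibitem{Men} J. Mendoza, \textit{A barrelledness criterion for $c_0(E)$}, Arch. Math. (Basel) 40 (1983), 156--158.

\bibitem{NP} I. Namioka, R. R. Phelps, \textit{Banach spaces which are Asplund spaces}, Duke Math. J. 42 (1975), 735--750.

\bibitem{PCB} P. P\'erez Carreras, J. Bonet, \textit{Barrelled locally convex spaces}, North-Holland Mathematics Studies 131, North-Holland, 1987.

\bibitem{Sch} W. Schachermayer, \textit{On some classical measure-theoretic theorems for non-sigma-complete Boolean algebras}, Dissertationes Math. 214 (1982).

\bibitem{SZ} D. Sobota, T. \.Zuchowski, \textit{The Nikodym and Grothendieck properties of Boolean algebras and rings related to ideals}, preprint (2025), arXiv:2510.19744.

\bibitem{Sol} R. M. Solovay, \textit{Real-valued measurable cardinals}, in: Axiomatic set theory, Proc. Sympos. Pure Math. 13, Part I, Amer. Math. Soc., 1971, 397--428.

\bibitem{Zuc} T. \.Zuchowski, \textit{The Nikodym property and filters on $\omega$}, Arch. Math. Logic 64 (2025).

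\end{thebibliography}

\end{document}
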